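\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\title{Nonlinear Landau damping of partially incoherent Langmuir waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the Landau-type damping of partially incoherent Langmuir waves persists for all times in the fully nonlinear Wigner-Moyal form of the Zakharov equations. The result covers Lorentzian and other power-law spectra and small periodic perturbations of finite smoothness, in one, two and three dimensions, with no long-wavelength approximation. The damping estimate holds if and only if the intensity is below an explicit threshold. The density ripples then decay algebraically and the plasmons approach free streaming, although the linear damping rate tends to zero at short wavelengths. The perturbation is required to fall off in momentum as fast as the gradient of the spectrum, and this exponent is shown to be sharp: for every smaller one there are arbitrarily small undamped cnoidal waves. In particular, a Gaussian spectrum is not asymptotically stable in any norm with finitely many derivatives and polynomial weights, even when all its linear modes are damped.
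\end{abstract}

\maketitle

\noindent PACS number(s): 52.35.Mw, 52.35.Fp, 52.25.Dg

\bigskip

The collisionless decay found by Landau \cite{landau} is a property of linearized equations. Its survival in the nonlinear system is a separate question, because trapping \cite{bgk} and echoes may undo it. For the periodic Vlasov-Poisson system, the question was settled by Mouhot and Villani \cite{mv} for analytic and Gevrey perturbations (see also \cite{bmm}), while echoes obstruct a general theorem at finite smoothness \cite{bedrossian}. A similar decay occurs when the particles are replaced by plasmons, whose kinetic description goes back to Vedenov and Rudakov \cite{vr}. Fedele, Shukla, Onorato, Anderson and Lisak \cite{fedele} applied the Wigner-Moyal transform to the Zakharov equations \cite{zakharov}. They obtained the linear dispersion relation of a partially incoherent Langmuir wave, and from it a damping rate for long wavelengths and large phase velocities. Related linear studies concern the plasmon damping of sound \cite{mb}, Lorentzian spectra at all wavelengths \cite{marklund} and incoherent light \cite{hall}.

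Rigorous results are available mainly when the medium responds instantaneously. For the Alber equation of water waves \cite{alber}, they include linear damping \cite{aaps} and nonlinear bounds over long finite times \cite{ath}. For the Hartree equation in the whole space, they include nonlinear decay with short-range forces in two or more dimensions \cite{ls,you,smith} and linear decay with Coulomb forces \cite{bgln}. Nonlinear damping is also known for classical particles coupled to a vibrating medium through a smooth form factor \cite{gv}. These nonlinear theories use a dielectric function that is bounded away from zero uniformly in the wave number. The Zakharov system has no such bound, since short ion-acoustic waves are almost undamped. To our knowledge, its damping has been studied only in the linear approximation.

In this paper, we treat the nonlinear problem. We prove that power-law spectra are nonlinearly damped in the whole range in which the linear modes are damped. We then construct exact travelling waves, which show that our condition on the tail of the perturbation is sharp and that the corresponding statement for a Gaussian spectrum is false.

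We use the normalized field $\Psi$ and density $U=\delta n/2n_0$ of Ref.~\cite{fedele}, with lengths in units of $\sqrt3\lambda_{De}$ and times in units of $\omega_{pe}^{-1}$. The model is
\begin{equation}
i\partial_t\Psi+\tfrac12\nabla^2\Psi-U\Psi=0,\qquad
(\partial_t^2-\mu^2\nabla^2)U=\nabla^2 I,
\label{zak}
\end{equation}
where $\mu>0$ is the sound speed and $I$ is the ensemble average of $|\Psi|^2$. The ponderomotive term has its standard sign, which is the one that yields the dispersion relation of Ref.~\cite{fedele}. The dimension is $d=1$, as in that work, or $d=2,3$, where (\ref{zak}) is the scalar Zakharov model.

Let $w(x,p,t)$ be the Wigner function, so that $I=\int w\,dp$. We take $w$ and $U$ real and periodic in $x$, with an arbitrary period $L$. It is the statistics of the field that is periodic, and $p\in\mathbb R^d$ remains continuous. The subscripts $k,j,\ell$ denote Fourier coefficients on the lattice $(2\pi/L)\mathbb Z^d$. The mean of $U$ does not act on $w$ and is set to zero. The Moyal series sums to
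\begin{equation}
\partial_tw+p\cdot\nabla_xw=-i\sum_{\ell\ne0}U_\ell\,e^{i\ell\cdot x}
\left[w(x,p-\ell/2,t)-w(x,p+\ell/2,t)\right].
\label{moyal}
\end{equation}

The equilibrium spectrum $w_0(p)$ is smooth, isotropic and strictly decreasing to zero in $|p|$, with intensity $\rho_0=\int w_0\,dp$. With $\jb p=(1+p^2)^{1/2}$, we assume that, for some $\nu>d+1$,
\begin{align}
|\partial^aw_0(p)|&\le C_a\jb p^{-\nu}\quad\mbox{for all }|a|\ge1,\label{H1}\\
|\nabla w_0(p)|&\ge c_0|p|^{-\nu}\quad\mbox{for large }|p|,\quad c_0>0.\label{H2}
\end{align}
Examples are the kappa spectra $w_0\propto(\Delta^2+p^2)^{-(\nu-1)/2}$. The Lorentzian is the case $\nu=d+2$. We put
\[
\sigma=\nu-d+1,\qquad \beta=\sigma+1>3 .
\]
The distance from equilibrium is measured by
\begin{equation}
\cD_{N,\nu}=\max_{|a|,|a'|\le N}\,\sup_{x,p}\,\jb p^\nu
|\partial_x^a\partial_p^{a'}(w-w_0)|+\|U\|_{C^N}+\|\partial_tU\|_{C^N}.
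\end{equation}

We remove the free streaming by setting $h(x,p,t)=w(x+pt,p,t)-w_0(p)$, and write $\hat g(\eta)=\int e^{-ip\cdot\eta}g\,dp$. The system becomes
\begin{equation}
\partial_th_k=\cN_k[U,w_0+h],\qquad
\ddot U_k+\mu^2k^2U_k=-k^2I_k,\qquad I_k=\hat h_k(kt,t),
\label{modes}
\end{equation}
where the last two equations are for $k\ne0$, and
\begin{equation}
\cN_k[U,h]=-i\sum_{j+\ell=k}U_\ell\,e^{i\ell\cdot pt}
\sum_\pm\pm\,e^{\pm ij\cdot\ell t/2}\,h_j(p\mp\ell/2,t).
\label{N}
\end{equation}
Here a function of $p$ alone, such as $w_0$, has only the component $j=0$.

Fix $k\neq0$ and let $e=k/|k|$, $v=e\cdot p$, $\tau=|k|t$ and $u(\tau)=U_k(t)$. Let $F(v)$ be the integral of $w_0$ over the directions normal to $e$, and define
\begin{equation}
\phi_k(v)=\frac{F(v-|k|/2)-F(v+|k|/2)}{|k|},\qquad
\cC g(z)=\int\frac{g(v)\,dv}{v-z}.
\end{equation}
The function $\phi_k$ is odd, and positive for $v>0$. Under the Laplace transform $\tilde u(z)=\int_0^\infty e^{iz\tau}u\,d\tau$, the function $i\hat g(\tau)$ goes into $\cC g(z)$. Integrating the first of Eqs.~(\ref{modes}) and inserting it into the second, we find the exact equation $u''+\mu^2u-i\hat\phi_k*u=-S$, where $*$ is the convolution over $[0,\tau]$ and
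\begin{equation}
S(\tau)=\hat h_k(\tau e,0)+\int_0^{\tau/|k|}\hat\cN_k[U,h](\tau e,s)\,ds .
\label{S}
\end{equation}
Equivalently,
\begin{equation}
-D_k(z)\,\tilde u=\tilde S+izu(0)-u'(0),\qquad D_k(z)=\mu^2-z^2-\cC\phi_k(z).
\label{lap}
\end{equation}
With $z=\omega/|k|$, the equation $D_k=0$ is the dispersion relation of Ref.~\cite{fedele}.

Its roots are located by an argument of Penrose type \cite{penrose}. We have
\begin{equation}
\frac{D_k(z)}{z}=\frac{\mu^2-J_k}{z}-z-\int\frac{\phi_k(v)/v}{v-z}\,dv,
\qquad J_k=\int\frac{\phi_k(v)}{v}\,dv .
\end{equation}
If $J_k<\mu^2$, all three terms have negative imaginary part for ${\rm Im}\,z>0$. On the real axis, ${\rm Im}\,D_k=-\pi\phi_k$ vanishes only at $z=0$, where $D_k=\mu^2-J_k>0$. If instead $J_k\ge\mu^2$, the real function $D_k(iy)$ has a zero $y\ge0$. Consequently, there is no growing or neutral root precisely when
\begin{equation}
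J_k<\mu^2\quad\mbox{for all lattice vectors }k\ne0 .
\label{crit}
\end{equation}
The long-wavelength limit of (\ref{crit}) is the Vedenov-Rudakov condition \cite{vr}.

For the Lorentzian spectrum, $F=\rho_0\Delta/[\pi(\Delta^2+v^2)]$, one has $\cC\phi_k=\rho_0/[(\Delta-iz)^2+k^2/4]$, and (\ref{crit}) reads
\begin{equation}
\frac{\rho_0}{\mu^2}=\frac{E_0^2}{8\pi n_0T_e}<\Delta^2+\frac{\pi^2}{L^2}.
\label{lor}
\end{equation}
For large $|k|$, the acoustic roots $z\simeq\pm\mu$ have the damping rate $16\rho_0\Delta/|k|^3$ to leading order. More generally, $D_k(\pm\mu)\to0$ as $|k|\to\infty$ for all our spectra. Short sound waves thus live arbitrarily long, while the nonlinearity keeps feeding them.

We will nevertheless prove the following result.

{\it (A) Assume (\ref{H1}), (\ref{H2}) and (\ref{crit}). Let $n>d+1$ and let $N\ge\nu+n\beta$ be an integer. There are $\eps_0,C>0$ such that initial data with $\eps=\cD_{N,\nu}\le\eps_0$ give a global solution of (\ref{modes}) with
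\begin{equation}
|U_k(t)|+|k|\,|I_k(t)|\le\frac{C\eps\,|k|^{1-n}}{(|k|^\sigma+t)^n},
\qquad k\ne0,\quad t\ge0 .
\label{main}
\end{equation}
In particular, $U$ and the modulation of $I$ are $O(\eps\jb t^{-n})$ uniformly in $x$. Moreover, there is a function $w_\infty$ such that
\begin{equation}
\sup_{x,p}|w(x+pt,p,t)-w_\infty(x,p)|\le C\eps\jb t^{1-n}.
\label{scat}
\end{equation}
If (\ref{crit}) is violated, no such $\eps_0$ and $C$ exist.}

The solution is unique among those for which the norm $X$ introduced below is small. In the proof, $\lesssim$ denotes an inequality up to a constant that depends only on $w_0,\mu,L,n$.

We first choose a norm that records both the lifetime of each sound wave and the number of plasmons that can absorb it. Let $\varphi$ be smooth and supported in the unit ball, with $\int\varphi=1$. We use the windowed Fourier transform \cite{groch}
\[
g^\sharp(q,\eta)=\int e^{-ip\cdot\eta}\varphi(p-q)g(p)\,dp
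\]
and the weights
\begin{align}
M(k,\eta)&=(\jb k^\beta+|\eta|)^n,\\
b_k(q)&=|w_0(q+k/2)-w_0(q-k/2)|+\jb{q+k/2}^{-\nu}+\jb{q-k/2}^{-\nu}.
\end{align}
For a solution on $0\le t\le T$, with suprema over all variables, we set
\begin{equation}
\|h\|=\sup\frac{M(k,\eta)|h_k^\sharp(q,\eta,t)|}{b_k(q)},\qquad
\|U\|=\sup M(k,kt)\left(\frac{|U_k|}{|k|}+\frac{|\dot U_k|}{k^2}\right),
\end{equation}
and $X=\|h\|+\|U\|$. Integration by parts and the bound $\jb q^{-\nu}\lesssim\jb k^\nu b_k(q)$ give $X\lesssim\eps$ for $T=0$. Since $n>d+1$, we also have
\begin{equation}
\sum_\ell|U_\ell(t)|\lesssim\|U\|\jb t^{-n}.
\label{sumU}
\end{equation}
Our aim is to show that, when $X$ is small, and uniformly in $T$,
\begin{equation}
X\lesssim\eps+X^2 .
\label{apriori}
\end{equation}

Let $\chi(v)$ be a real smooth cutoff, equal to one for $|v|\le\mu+2$ and to zero for $|v|\ge\mu+3$. For $k=j+\ell$, the weights obey
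\begin{gather}
b_j(q\mp\ell/2)\lesssim\min(\jb j,\jb\ell)^\nu\,b_k(q),\label{b1}\\
\int b_k\,dq\lesssim1,\qquad
\int_{|e\cdot q|\le\mu+4}b_k\,dq\lesssim|k|^{-\sigma}\quad(k\neq0),\label{b2}\\
M(k,\eta)\lesssim M(\ell,\xi)+M(j,\eta-\xi),\qquad
M(k,\eta)\lesssim\jb{\eta-\xi}^nM(k,\xi),\label{M1}\\
\sum_j\jb j^\nu\sup_\Gamma\int_\Gamma\frac{|d\eta|}{M(j,\eta)}
\lesssim\sum_j\jb j^{\nu-(n-1)\beta}<\infty,\label{M2}
\end{gather}
where $\Gamma$ runs over straight lines. Indeed, (\ref{H1}) implies
\[
|w_0(p)-w_0(p')|+\jb{p'}^{-\nu}\lesssim\jb{p-p'}^\nu\jb p^{-\nu},
\]
by the mean value theorem if $|p-p'|\le\jb p/2$, and by boundedness otherwise. The two pairs of momenta that enter (\ref{b1}) have one point in common, and their other points differ by $\ell$. Comparing the latter gives the factor $\jb\ell^\nu$, while bounding $b_j$ in terms of the common point gives $\jb j^\nu$. In the slab of (\ref{b2}), the mirror image of $q-k/2$ in the plane $v=0$ lies at a bounded distance from $q+k/2$. Isotropy then gives $b_k\lesssim(|k|+|q_\perp|)^{-\nu}$, whose integral is $O(|k|^{-\sigma})$. The bounds (\ref{M1}) are elementary. The sum (\ref{M2}) converges because $(n-1)\beta>d\beta\ge\nu+d$.

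We also need to multiply by smooth functions $r(v)$ that are bounded together with their derivatives. Insert $1=\int\varphi(p-q)dq$ into $\widehat{rg}$, cut $r$ off smoothly outside each window, and use the convolution theorem. This gives
\begin{equation}
|\widehat{rg}(\eta)|\lesssim\int dq\int d\xi\,\jb{\eta-\xi}^{-n-d-1}|g^\sharp(q,\xi)|,
\label{mult}
\end{equation}
where only those $q$ within unit distance of the support of $r$ contribute. By (\ref{b2}) and (\ref{M1}), a bound $|g^\sharp|\le b_k(q)/M(j,\eta)$ therefore implies $|\widehat{rg}|\lesssim1/M(j,\eta)$. For $r=\chi$ there is an additional factor $|k|^{-\sigma}$. In particular, $|I_k|\lesssim\|h\|/M(k,kt)$.

We can now estimate the plasmon distribution. Equation (\ref{N}) gives
\begin{equation}
|\cN_k^\sharp[U,h](q,\eta,s)|\le\sum_{j+\ell=k}\sum_\pm|U_\ell(s)|\,
|h_j^\sharp(q\mp\ell/2,\eta-\ell s,s)|.
\label{Nsharp}
\end{equation}
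No factor growing with time appears here, because (\ref{moyal}) contains finite differences in place of the derivative $\nabla_p$ of the Vlasov equation. This is why finite smoothness will suffice. By (\ref{b1}) and (\ref{M1}), the right-hand side is at most a constant times
\[
\|U\|\,\|h\|\,\frac{b_k(q)}{M(k,\eta)}\sum_{j+\ell=k}|\ell|
\left[\frac{\jb\ell^\nu}{M(\ell,\ell s)}+\frac{\jb j^\nu}{M(j,\eta-\ell s)}\right].
\]
Since $|\ell|ds$ is the arc length along a line, (\ref{M2}) yields
\begin{equation}
\int_0^T|\cN_k^\sharp[U,h]|\,ds\lesssim\|U\|\,\|h\|\,\frac{b_k(q)}{M(k,\eta)}.
\label{bil}
\end{equation}
Similarly, (\ref{H1}) gives $|\cN_k^\sharp[U,w_0]|\lesssim|U_k|\,b_k(q)\jb{\eta-ks}^{-n-2}$. By (\ref{M1}), the bound (\ref{bil}) then holds for $\cN_k[U,w_0]$ with $\|h\|$ replaced by one. Hence
\begin{equation}
\|h\|\lesssim\eps+\|U\|+X^2 .
\label{hest}
\end{equation}

It remains to estimate the ripples. Let $\delta=\jb k^{-\beta}$, so that $M(k,\tau e)=\delta^{-n}(1+\delta\tau)^n$, and let $|u|_*$ be the supremum of $M(k,\tau e)|u(\tau)|$ over $0\le\tau\le|k|T$. We will show that
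\begin{equation}
|u|_*\lesssim|k|(\eps+X^2).
\label{uest}
\end{equation}
All convolutions below are causal, so the sources may be set to zero after the time $T$.

For any fixed $k$ this is simple. Equations (\ref{mult}) and (\ref{bil}) give $|S|_*\lesssim\eps+X^2$. By (\ref{crit}), $D_k$ has no zero in the closed upper half-plane. There $\cC\phi_k$ is bounded together with all its derivatives, since $\hat\phi_k$ decreases rapidly. Thus $1/D_k$ and $z/D_k+1/(z+i)$ are $O(\jb{|z|}^{-2})$, with all their derivatives. They are therefore transforms of rapidly decreasing causal kernels, and (\ref{lap}) gives (\ref{uest}). We may consequently assume that $|k|$ exceeds a large constant.

For such $k$, the nonlinear change of the mean spectrum may shift the sound frequency by more than the damping rate, and it cannot be treated as a source. We freeze it at the final time, a device familiar from soliton stability theory \cite{bp}. Put $f(p)=h_0(p,T)$ and
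\[
\cN_k[U,w_0+h]=\cN_k[U,w_0+f]+\cN^T_k,\qquad \cN^T_k=\cN_k[U,h-f].
\]
Equations (\ref{S}) and (\ref{lap}) remain valid with $\cN_k^T$ in the source and with
\[
D_k^T=\mu^2-z^2-\cC(\phi_k+\phi_k^f),
\]
where $\phi^f_k$ is formed from $f$ as $\phi_k$ is from $w_0$. Note that $f$ is real and $\|h-f\|\le2X$. Moreover, (\ref{sumU}) and (\ref{Nsharp}), applied to $\partial_th_0$, give
\begin{equation}
\int dq\,\sup_\eta|(h_0(s)-f)^\sharp(q,\eta)|\lesssim X^2\jb s^{1-n}.
\label{zero}
\end{equation}

We next factorize $D_k^T$. We identify a Laplace transform with the corresponding convolution operator, and denote by $\|\cdot\|_*$ its operator norm with respect to $|\cdot|_*$. Two facts will be used. First, a kernel bounded by $\jb\tau^{-n}$ has norm $O(1)$, uniformly in $\delta$. To see this, split the convolution at $\tau/2$ and use $\jb\tau^{-n}\min(\tau,1/\delta)\lesssim(1+\delta\tau)^{-n}$. Second, if $-{\rm Im}\,\zeta\gtrsim\delta$, then
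\begin{equation}
M(k,\tau e)\,|e^{-i\zeta(\tau-\tau')}|\lesssim M(k,\tau'e)\,e^{-c_1\delta(\tau-\tau')}
\qquad(\tau\ge\tau')
\label{exp}
\end{equation}
for some $c_1>0$, so that $\|(z-\zeta)^{-1}\|_*\lesssim1/\delta$.

Split $\phi_k+\phi_k^f=g+g_1+g_2$, with
\[
g=(1-\chi)(\phi_k+\phi_k^f),\qquad g_1=\chi\phi_k,\qquad g_2=\chi\phi_k^f .
\]
The windowed transforms of $f(p\mp k/2)$ are $O(Xb_k(q)\jb\eta^{-n})$. On bounded sets, $\phi_k(v)=[F(|k|/2-v)-F(|k|/2+v)]/|k|$ is $O(\delta)$ together with all its derivatives. Using (\ref{mult}), we obtain
\begin{equation}
|\widehat{rg}(\tau)|\lesssim\frac{\jb\tau^{-n}}{|k|},\qquad
|\hat g_1(\tau)|\lesssim\delta\jb\tau^{-n-2},\qquad
|\hat g_2(\tau)|\lesssim X\delta\jb\tau^{-n}.
\label{gs}
\end{equation}

On the interval $|z|\le\mu+1$, the nonresonant part $\cC g$ is real and $O(1/|k|)$. Hence $z^2-\mu^2+\cC g$ has real zeros $z_\pm=\pm\mu+O(1/|k|)$. With $P(z)=(z-z_+)(z-z_-)$, we have
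\begin{equation}
z^2-\mu^2+\cC g=P\,[1+\cC(g/P)],
\label{far}
\end{equation}
because the difference of the two sides is affine in $z$ and vanishes at $z_\pm$.

For the resonant part, write $\cC g_1=\Pi+PR_1$, where $\Pi$ is the affine function that agrees with $\cC g_1$ at $z_\pm+i0$. Its coefficients are $O(\delta)$. For a kernel $K$ and a real $z_0$, the quotient $[\tilde K(z)-\tilde K(z_0)]/(z-z_0)$ is the transform of $i\int_\tau^\infty e^{iz_0(\tau'-\tau)}K(\tau')d\tau'$. Applying this twice shows that the kernel of $R_1$ is $O(\delta\jb\tau^{-n})$. Therefore $R=\cC(g/P)+R_1$ satisfies $\|R\|_*\lesssim1/|k|$.

The quadratic $Q=P+\Pi$ has the roots $\zeta_\pm=z_\pm-\Pi(z_\pm)/P'(z_\pm)+O(\delta^2)$. Condition (\ref{H2}) implies $-F'(v)\gtrsim v^{-\sigma}$ for large $v$, and hence $\pm\phi_k(z_\pm)\gtrsim\delta$. It follows that
\begin{equation}
-{\rm Im}\,\zeta_\pm=\pm\frac{\pi\phi_k(z_\pm)}{z_+-z_-}+O(\delta^2)\gtrsim\delta .
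\end{equation}
Partial fractions then give $\|1/Q\|_*+\|z/Q\|_*\lesssim1/\delta$. Collecting the terms, we arrive at the identity
\begin{equation}
-D_k^T=Q\,(1+B),\qquad B=R-\frac{R\,\Pi}{Q}+\frac{\cC g_2}{Q},\qquad
\|B\|_*\lesssim\frac1{|k|}+X .
\label{fact}
\end{equation}
For large $|k|$ and small $X$, the operator $1+B$ is inverted by a geometric series. Thus it suffices to prove (\ref{uest}) for the damped oscillator $Q$, that is, for the function whose transform is $[\tilde S+izu(0)-u'(0)]/Q$.

The initial values contribute $O(|k|\eps)$, by (\ref{exp}). We split the source by inserting $\chi(v)$ and $1-\chi(v)$ under the Fourier integrals in (\ref{S}). By (\ref{b2}), (\ref{mult}) and (\ref{bil}), the resonant part has norm $O(|k|^{-\sigma}(\eps+X^2))$. Its contribution is therefore at most a constant times
\begin{equation}
\delta^{-1}|k|^{-\sigma}(\eps+X^2)\lesssim|k|(\eps+X^2).
\label{balance}
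\end{equation}
The long lifetime of the wave is exactly compensated by the weakness of its resonant forcing.

For the nonresonant part $S_{\rm nr}$ of the source, we perform the time integration explicitly. Let $\zeta$ be either root of $Q$ and let $r(v)=i[1-\chi(v)]/(v-\zeta)$. Then
\begin{align}
\int_0^\tau e^{-i\zeta(\tau-\tau')}S_{\rm nr}(\tau')\,d\tau'
={}&\widehat{rh_k}(\tau e,0)-e^{-i\zeta\tau}\,\widehat{rh_k}(0,0)
+\int_0^{\tau/|k|}\widehat{r\cN_k^T}(\tau e,s)\,ds\nonumber\\
&-\int_0^{\tau/|k|}e^{-i\zeta(\tau-|k|s)}\,\widehat{r\cN_k^T}(ks,s)\,ds .
\end{align}
The first three terms have norm $O(\eps+X^2)$, by (\ref{mult}), (\ref{bil}) and (\ref{exp}). In the last term, the transform is taken at $\eta=ks$, so that $h_j$ enters (\ref{Nsharp}) at the argument $js$. It is thus phase mixed if $j\ne0$, while the component $j=0$ decays by (\ref{zero}). Using (\ref{M1}), (\ref{mult}) and (\ref{exp}), we bound the norm of this term by
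\begin{align}
\int_0^TM(k,ks)\,|\widehat{r\cN_k^T}(ks,s)|\,ds
\lesssim{}& X^2\sum_{\substack{j+\ell=k\\ j,\ell\ne0}}\int_0^\infty
\left[\frac{|\ell|}{M(\ell,\ell s)}+\frac{|\ell|}{M(j,js)}\right]ds\nonumber\\
&+|k|X^3\int_0^\infty\jb s^{1-n}ds .
\end{align}
Nonzero lattice vectors satisfy $|\ell|\le|k|+|j|\lesssim|k||j|$. By (\ref{M2}) and $n>2$, the right-hand side is $O(|k|X^2)$. This proves (\ref{uest}).

The derivation of (\ref{hest}) used only $U_k$ and not $\dot U_k$, so (\ref{uest}) gives $\|h\|\lesssim\eps+X^2$. The equation $u''=-\mu^2u-I_k$ then gives (\ref{uest}) for $u''$. Interpolation on unit intervals, or the initial value if $\tau<1$, gives it for $u'$. This establishes (\ref{apriori}).

To construct the solution, suppose that it is known up to a time $T$, with small norm $X_T$. On $[T,T+\theta]$, with $\theta\le1$, we iterate the integral form of (\ref{modes}). On this interval $M(k,kt)$ varies by a bounded factor. The oscillator formula and (\ref{bil}) give
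\[
\|U^{\rm new}\|\le C_1X_T+C_1\theta\|h\|,\qquad
\|h^{\rm new}\|\le X_T+C_1\|U\|(1+\|h\|),
\]
and the corresponding bounds for differences, with $C_1$ independent of $T$. For a fixed small $\theta$, the map is a contraction of a small ball in the norm $\|h\|+4C_1\|U\|$. The solution therefore extends uniquely, with $X_{T+\theta}\lesssim X_T$. If $X_T\le C\eps$ with $C$ large and $\eps$ small, (\ref{apriori}) restores $X_{T+\theta}\le C\eps$. By induction, this holds for all times, which is (\ref{main}). Fourier inversion gives $\sum_j\sup_p|h_j|\lesssim\eps\sum_j\jb j^{-\beta(n-d)}\lesssim\eps$, since $\beta>3\ge d$. Then (\ref{N}) and (\ref{sumU}) give $\sup|\partial_th|\lesssim\eps\jb t^{-n}$, and (\ref{scat}) follows.

Conversely, if (\ref{crit}) fails, then $D_k(iy)=0$ for some $k$ and some $y\ge0$. The linearized system has the nondecaying solution
\[
U={\rm Re}\,e^{ik\cdot x+|k|yt},\qquad
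w-w_0={\rm Re}\left[e^{ik\cdot x+|k|yt}\,\frac{w_0(p-k/2)-w_0(p+k/2)}{i|k|y-k\cdot p}\right].
\]
Its distance $\cD_{N,\nu}$ is finite, also for $y=0$, because the numerator vanishes on $k\cdot p=0$. Take $\eps$ times its initial value as data. On any fixed time interval, the above iteration shows that the nonlinear solution is $\eps$ times the linear one, up to $O(\eps^2)$. Dividing (\ref{main}) by $\eps$ and letting $\eps\to0$ gives a contradiction at large $t$. The proof of (A) is complete.

We now ask whether the perturbation really has to fall off as fast as $\nabla w_0$. The answer is given by our second result.

{\it (B) Assume (\ref{H1}), but not necessarily (\ref{H2}) or (\ref{crit}). For any $L$, any $N$ and any $0\le\nu'<\nu$, there are exact $L$-periodic travelling waves with nonconstant $U=V(x_1-ct)$ and arbitrarily small $\cD_{N,\nu'}$. Their correlation functions are positive semidefinite.}

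We follow the classical idea of flattening the distribution at the resonance \cite{hd,lz}, and combine it with a property of the Lam\'e potential. From now on $k>4$ is a large multiple of $2\pi/L$, and $y=x_1-ct$. Let
\begin{equation}
V(y)=\lambda\kappa^2\,{\rm sn}^2(\kappa y|\lambda)-\mbox{mean value},\qquad
\kappa=k\,{\rm K}(\lambda)/\pi,
\end{equation}
where ${\rm K}$ is the complete elliptic integral. As $\lambda\to0$, we have $V=-(\lambda k^2/8)\cos ky+O_k(\lambda^2)$, with all derivatives. Here $O_k$ indicates a constant that may depend on $k$. The differential equation of ${\rm sn}$ gives
\begin{equation}
V'''=12VV'-\Lambda V'
\label{kdv}
\end{equation}
with a constant $\Lambda$. We seek a nonnegative density matrix that commutes with $H=H_0+V$, where $H_0=-\frac12\partial_y^2$. The transverse momentum $p_\perp$ is a parameter.

Take a smooth $\chi_1$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$, which is real and even. Define
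\[
G(p)=w_0(\vartheta(p_1),p_\perp),\qquad
\vartheta(q)=q+\mu+\sum_{m\ne0}\chi_1(q-mk/2)\,(mk/2-q-\mu).
\]
Then $G\ge0$ satisfies (\ref{H1}) and is integrable, uniformly in $k$. The difference $G(p)-w_0(p_1+\mu,p_\perp)$ vanishes for $|p_1|<k/2-1$, and it is $O(\jb p^{-\nu})$ together with all its derivatives. Since $w_0$ is even, for $m\ne0$ we have
\begin{equation}
G(q+mk,p_\perp)=G(q,p_\perp)\quad\mbox{whenever }|2q+mk|\le1 .
\label{flat}
\end{equation}

We remove the nonresonant part of $V$ by a Schrieffer-Wolff transformation \cite{sw}. Consider the operators ${\sf A}=\sum_me^{imky}{\sf A}_m(-i\partial_y)$, whose Wigner functions are $\sum_me^{imky}{\sf A}_m(p_1-mk/2)$. With a constant multiple of the norm $\sum_m\jb m^{N+2\nu}\|{\sf A}_m\|_{C^N}$, they form a Banach algebra that is closed under adjoints. Define
\[
({\cal T}{\sf A})_m(q)=\frac{2[1-\chi_1(2q+mk)]}{mk\,(2q+mk)}\,{\sf A}_m(q),\qquad
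({\cal T}{\sf A})_0=0,\qquad
{\cal P}{\sf A}={\sf A}-[H_0,{\cal T}{\sf A}].
\]
Both maps are bounded, and $\cal T$ takes Hermitian operators to anti-Hermitian ones. For $m\ne0$ we have $({\cal P}{\sf A})_m=\chi_1(2q+mk){\sf A}_m$. By (\ref{flat}), ${\cal P}{\sf A}$ commutes with ${\sf G}=G(-i\partial_y,p_\perp)$. With ${\sf Z}={\cal T}{\sf Y}$, consider the equation
\begin{equation}
{\sf Y}=e^{\sf Z}Ve^{-\sf Z}+\int_0^1\left[e^{s\sf Z}({\cal P}{\sf Y}-{\sf Y})e^{-s\sf Z}
-({\cal P}{\sf Y}-{\sf Y})\right]ds .
\label{sweq}
\end{equation}
Its right-hand side is $V$ plus terms of at least second order in $({\sf Y},V)$. For small $\lambda$, it therefore has a Hermitian solution ${\sf Y}=V+O_k(\lambda^2)$, by contraction. Since $[{\sf Z},H_0]={\cal P}{\sf Y}-{\sf Y}$, Eq.~(\ref{sweq}) states that $e^{\sf Z}He^{-\sf Z}=H_0+{\cal P}{\sf Y}$. Consequently,
\begin{equation}
\gamma=e^{-\sf Z}\,{\sf G}\,e^{\sf Z}
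={\sf G}+\int_0^1e^{-s\sf Z}[{\sf G},{\sf Z}]e^{s\sf Z}ds
\label{gamma}
\end{equation}
is nonnegative and commutes with $H$. Its Wigner function $W(y,p)$ is a stationary solution of (\ref{moyal}) in the potential $V$.

The $m$th component of $[{\sf G},{\sf Z}]$ contains the factor $G(q+mk,p_\perp)-G(q,p_\perp)$. This is $O_k(\jb m^\nu\jb{(q,p_\perp)}^{-\nu})$, together with its derivatives. The shifts of momentum in (\ref{gamma}) cost a further $\jb m^\nu$ for each factor, and the $y$ derivatives cost $\jb m^N$. The norm of the algebra absorbs these losses, so that
\begin{equation}
|\partial_y^a\partial_p^{a'}(W-G)|=O_k(\lambda)\jb p^{-\nu},\qquad a,|a'|\le N .
\label{WG}
\end{equation}

It remains to satisfy the acoustic equation. Let $\psi$ be a Bloch wave, $H\psi=E\psi$, with a Floquet multiplier different from $\pm1$. Then $\psi$ and $\psi^*$ are independent solutions, and $E$ is simple at that quasi-momentum. The products $\psi^2$, $|\psi|^2$ and $\psi^{*2}$ span the solutions of
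\[
\varrho'''=8(V-E)\varrho'+4V'\varrho ,
\]
and only the multiples of $|\psi|^2$ have the period $2\pi/k$. By (\ref{kdv}), $V+2E-\Lambda/4$ is such a periodic solution. Hence $|\psi|^2$ is an affine function of $V$, as is classical for the Lam\'e equation \cite{ww}. For almost every quasi-momentum, $\gamma$ has finite trace and is diagonal in these Bloch waves. The intensity is a superposition of their densities, and therefore
\begin{equation}
\int W\,dp=\mbox{const}+\Theta V(y)
\end{equation}
exactly, with a real constant $\Theta$. By (\ref{gamma}), the first harmonic of the left-hand side is bounded by $2\sup|{\sf Z}_1|\int G\,dp+O_k(\lambda^2)$. Since $\sup|{\sf Z}_1|\le(C/k)\sup|{\sf Y}_1|$, we get $\Theta=O(1/k)+O_k(\lambda)$.

We now set
\begin{equation}
c=\sqrt{\mu^2+\Theta},\qquad U=V(x_1-ct),\qquad w=W(x_1-ct,\,p_1-c,\,p_\perp).
\end{equation}
This solves (\ref{moyal}) by Galilean invariance. It solves the acoustic equation because $(c^2-\mu^2)V''=\Theta V''$. Comparing $w$ successively with $G(p_1-c,p_\perp)$, $w_0(p_1+\mu-c,p_\perp)$ and $w_0(p)$, and using (\ref{WG}), we obtain
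\begin{equation}
\cD_{N,\nu'}=O_k(\lambda)+O(k^{\nu'-\nu})+O(1/k).
\end{equation}
Choosing first $k$ large and then $\lambda$ small proves (B).

For example, for the one-dimensional Lorentzian below the threshold (\ref{lor}), the weight $\jb p^3$ guarantees damping, and no smaller power does. A Gaussian spectrum satisfies (\ref{H1}) for every $\nu$. However weak or broad it is, there are undamped waves arbitrarily close to it in every norm $\cD_{N,\nu'}$. This is compatible with the linear damping of each fixed mode, because the wave number of these waves grows as the distance shrinks. It differs from the one-dimensional Vlasov-Poisson system, in which a stable equilibrium has no nearby travelling waves in sufficiently smooth weighted Sobolev norms \cite{lz}.

In summary, we have shown that the Landau-type damping of Ref.~\cite{fedele} is a nonlinear property of power-law Langmuir spectra, valid up to the exact threshold (\ref{crit}). Its physical origin lies in the tail of the spectrum. A short sound wave is absorbed by plasmons that are reflected from $p\simeq-k/2$ to $p\simeq k/2$, so that its lifetime is set by the slope of the spectrum there. If the perturbation is small compared with this slope, the resonant forcing is as weak as the damping, and the ripples disappear. A perturbation comparable with the slope can remove the absorption, and a cnoidal wave then persists. The constant $\eps_0$ depends on the period, and localized perturbations of an unbounded plasma are not covered. Finally, both results concern the model (\ref{zak}), which omits the damping by resonant electrons and ions.

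\end{document}
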